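\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\ip}{\lrcorner\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\textbf{Beyond diffeomorphisms: classification of Sugawara charges\\ in 4d BF theory and related TQFTs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the corner charges of 4d BF theory whose brackets with the currents close on the currents, with no ansatz on their degree or on their number of derivatives. The gauge algebra $\g$ is any perfect Lie algebra without centre, and the quadratic potential is any invariant one. There are three families of charges, all quadratic. Vector charges are labelled by the centroid of $\g$, tensor charges by its invariant bilinear forms, and scalar charges by $H^1(\g,\g^*)$. Up to currents and Casimirs, these exhaust all charges when the potential is non-degenerate. For a general potential they exhaust all charges supported in a disc, and miss at most finitely many global ones. The previously known diffeomorphisms and dual diffeomorphisms form the vector family. For $\so(4)$ and $\so(3,1)$ they account for 4 out of 10 free functions on the corner. With a cosmological term, the tensor charges generate local $\mathfrak{sl}(2,\R)$ transformations. We also show that the corner simplicity constraint selects exactly the ordinary diffeomorphisms and the Lorentz transformations.
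\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

A gauge theory assigns an algebra of charges to each codimension-2 surface $S$. Local holography proposes to build the quantum theory from representations of this corner algebra \cite{DF,FGP}, and so it needs to know how large the algebra is.

In topological theories this question has a sharp form. The charges of internal gauge transformations are linear in the fields and form a current algebra. Further symmetries appear as composite functionals which act linearly on the currents, as the Virasoro generators do in the Sugawara construction. Here we determine these functionals for 4d BF theory, the topological theory underlying Pleba\'nski's formulation of gravity.

\subsection{Summary of earlier constructions}

In 3d gravity there are two families of quadratic charges labelled by vector fields, the diffeomorphisms and their duals \cite{GG,GGM}. Geiller, Girelli, Goeller and Tsimiklis \cite{GGGT} extended this to 4d BF theory with the gauge algebras $\g_\lambda$ defined by
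\begin{equation}\label{glambda}
[J_i,J_j]=\epsilon_{ij}{}^kJ_k,\qquad [J_i,P_j]=\epsilon_{ij}{}^kP_k,\qquad [P_i,P_j]=\lambda\epsilon_{ij}{}^kJ_k,
\end{equation}
and to an 8-parameter family of related TQFTs. Their ansatz takes the gauge parameters to be contractions of a vector field $\xi$ with the fields. They require integrability and on-shell closure with the currents, and find two solutions $\D(\xi)$ and $\D^*(\xi)$. Among the questions they leave open are which property of $\g$ fixes the number of solutions, whether there are generators of cubic or higher order, and what survives the simplicity constraints.

We keep their two requirements and drop the ansatz. This answers the first question, answers the second for charges obeying these requirements, and answers the third on the BF corner phase space. It also shows that the theories of \cite{GGGT} have more quadratic charges than the ansatz can detect.

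The corner Poisson structure we use appears in \cite{GGGT,CC}. It has since been studied from the point of view of quantization \cite{CCFL} and of corner symplectic forms \cite{Lang}. To our knowledge, the composite charges have not been classified.

Several of our ingredients have precedents. Bilinears in the spatial currents occur in Sugawara's original stress tensor \cite{Sug}. The mechanism by which bilinears in a self-conjugate 1-form generate $\mathfrak{sl}(2,\R)$ is known for the corner metric of gravity \cite{FP,FGP}, and \cite{Lang} derives that algebra from a BF-type bracket. The role of the centroid in derivations of algebras such as $C^\infty(S,\g)$ is classical \cite{Azam,Gun}. The lemma on 1-cocycles in appendix \ref{app:lemmas} is a case of known results \cite{Zus}, and our relation $\gamma_+=\de\eta$ is analogous to the coupled cocycles of \cite{NW}. We include proofs of the statements we need.

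Section \ref{sec:BF} illustrates the results on ordinary BF theory. Section \ref{sec:general} states them in general, and the proofs are in the appendices.

\section{New quadratic charges in 4d BF theory}\label{sec:BF}

\subsection{The current algebra}

Throughout, $S$ is a closed, connected, oriented surface and the gauge bundle is trivial. Suppose for now that $\g$ has a non-degenerate invariant pairing, and take $L=\la\B\wedge\F\ra-\kappa\la\B\wedge\B\ra$ with $\F=\de\A+\frac12[\A\wedge\A]$. The corner charges
\begin{equation}\label{currents}
\J(\alpha)=\oint_S\la\alpha,\B\ra,\qquad \T(\phi)=\oint_S\la\A\wedge\phi\ra
\end{equation}
generate the gauge transformations $\delta_\alpha(\A,\B)=(\de_\A\alpha,[\B,\alpha])$ and the translations $\delta_\phi(\A,\B)=(2\kappa\phi,\de_\A\phi)$.

The centroid $\cC$ of $\g$ is the algebra of linear maps $c:\g\to\g$ such that $c[X,Y]=[X,cY]$. For $\g_\lambda$ it is spanned by the identity and by the map $tJ_i=P_i$, $tP_i=\lambda J_i$. The charges $\D$ and $\D^*$ of \cite{GGGT} are the cases $c=1$ and $c=t$ of
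\begin{equation}
\D_c(\xi)=\oint_S\la c\,\xi\ip\A,\B\ra .
\end{equation}

\subsection{Construction of the new charges}

There is another way to make a field-dependent 1-form parameter. Let $s$ be a traceless endomorphism of $T^*S$, depending on the point of $S$. For 1-forms $a,b$ in two dimensions we have
\begin{equation}\label{traceless}
a\wedge sb=-sa\wedge b=b\wedge sa .
\end{equation}
The translation with parameter $\phi=c\,s\A$ is therefore integrable, with charge
\begin{equation}
\Q_c(s)=\frac12\oint_S\la\A\wedge c\,s\A\ra .
\end{equation}
This is a smearing of the symmetric tensor $\la\A_a,c\A_b\ra$. The symmetry \eqref{traceless} also gives $[\A\wedge s\A]=0$. The transformation is thus linear in the fields, $\delta\A=2\kappa c\,s\A$ and $\delta\B=c\,\de(s\A)$, and $\Q_c$ closes with the currents. The charges form the algebra
\begin{subequations}\label{BFalgebra}
\begin{align}
\{\D_c(\xi),\D_{c'}(\zeta)\}&\approx-\D_{cc'}([\xi,\zeta]),\\
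\{\D_c(\xi),\Q_{c'}(s)\}&\approx-\Q_{cc'}(\cL_\xi s),\\
\{\Q_c(s),\Q_{c'}(s')\}&=-2\kappa\,\Q_{cc'}([s,s']),
\end{align}
\end{subequations}
where $\approx$ denotes on-shell equality. The coupling $\kappa$, which is absent from the algebra of $\D$ and $\D^*$, decides whether the new charges commute.

For $\lambda=0$ there is one more charge. Writing $\A=A^iJ_i+C^iP_i$, it is
\begin{equation}\label{Eflat}
\E(f)=\frac12\oint_Sf\,A_i\wedge C^i,\qquad f\in C^\infty(S).
\end{equation}
Its gauge variation contains $[A\wedge A]$, which the equations of motion turn into a linear expression. We now explain where the three types of charges come from, and in what sense there are no others.

\section{Classification in a general family of 4d TQFTs}\label{sec:general}

\subsection{Lagrangian and field equations}

Let $\g$ be a finite-dimensional real Lie algebra which is perfect, $[\g,\g]=\g$, and has no centre. This includes all semisimple algebras, all the $\g_\lambda$, and the Poincar\'e algebra. From now on $\la X,u\ra$ is the duality between $\g$ and $\g^*$, a superscript $T$ is the transpose, and $X\cdot u$ is the coadjoint action, $\la Y,X\cdot u\ra=-\la[X,Y],u\ra$. The field $\A$ is valued in $\g$ and $\B$ in $\g^*$. We consider
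\begin{equation}\label{Lagrangian}
L=\la\F\wedge\B\ra-\frac12\la K\B\wedge\B\ra,
\end{equation}
where $K:\g^*\to\g$ is symmetric and equivariant, $K(X\cdot u)=[X,Ku]$. It may be degenerate or zero. The field equations are $\F=K\B$ and $\de_\A\B=0$. Section \ref{sec:BF} corresponds to $K=2\kappa$.

The TQFTs of \cite{GGGT} are special cases. With fields in $\mathfrak s=\so(3)$ or $\so(2,1)$ and a quadratic potential $V$, their Lagrangian is
\begin{equation}
(\sigma_1B+\sigma_2\Sigma)\wedge F+(\sigma_3B+\sigma_4\Sigma)\wedge\de_AC+\tfrac12(\sigma_8B+\sigma_9\Sigma)\wedge[C\wedge C]+V(B,\Sigma),
\end{equation}
where $\sigma_1\sigma_4\neq\sigma_2\sigma_3$. Define $r_1,r_2$ by $\sigma_1r_1+\sigma_3r_2=\sigma_8$ and $\sigma_2r_1+\sigma_4r_2=\sigma_9$, and set
\begin{equation}
\g=\mathfrak s\otimes\R[t]/(t^2-r_2t-r_1),\qquad\A=A+tC,\qquad \B=(\sigma_1B+\sigma_2\Sigma,\ \sigma_3B+\sigma_4\Sigma).
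\end{equation}
The first three terms are then $\la\F\wedge\B\ra$, and $V$ defines $K$. The constraint on the couplings imposed in \cite{GGGT} is the gauge invariance of $V$, that is, the equivariance of $K$. Shifting $t$ shows that $\g\simeq\g_\lambda$ with $\lambda=r_1+r_2^2/4$.

\subsection{Symmetries, currents, and admissible charges}

The gauge symmetries of \eqref{Lagrangian} are
\begin{equation}\label{gauge}
\delta_\alpha\A=\de_\A\alpha,\qquad\delta_\alpha\B=-\alpha\cdot\B,\qquad\delta_\phi\A=K\phi,\qquad\delta_\phi\B=\de_\A\phi,
\end{equation}
with $\alpha$ a $\g$-valued function and $\phi$ a $\g^*$-valued 1-form. Their charges are \eqref{currents}. With $\{\J(\alpha),\cdot\}=\delta_\alpha$ and $\{\T(\phi),\cdot\}=\delta_\phi$, they satisfy
\begin{subequations}\label{currentalgebra}
\begin{align}
\{\J(\alpha),\J(\beta)\}&=\J([\alpha,\beta]),\label{JJ}\\
\{\J(\alpha),\T(\phi)\}&=\T(\alpha\cdot\phi)+\oint_S\la\de\alpha\wedge\phi\ra,\label{JT}\\
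\{\T(\phi),\T(\chi)\}&=\oint_S\la K\phi\wedge\chi\ra.\label{TT}
\end{align}
\end{subequations}
We call \emph{current} any functional $\ell=\J(\alpha)+\T(\phi)+\text{const}$, and write $\delta_\ell=\delta_\alpha+\delta_\phi$.

All fields are now pulled back to $S$, where the only remaining field equation is $\F=K\B$. The symbol $\approx$ means equality on its solutions. These are preserved by \eqref{gauge}, since $\delta_\ell(\F-K\B)=[\F-K\B,\alpha]$.

A general functional with variation $\delta\cG=\oint_S\la\alpha_\cG,\delta\B\ra+\la\delta\A\wedge\phi_\cG\ra$ is the integrable charge of the transformation $\delta_\cG$ with field-dependent parameters $(\alpha_\cG,\phi_\cG)$. Its brackets are $\{\cG,\cdot\}=\delta_\cG$. In particular $\{\cG,\ell\}=-\delta_\ell\cG$, a formula which makes sense for every smooth functional.

We say that a smooth functional $\cG(\A,\B)$ is \emph{admissible} if $\{\cG,\ell\}$ is on-shell equal to a current for every current $\ell$. These are the requirements of \cite{GGGT}, with no assumption that $\cG$ is local or polynomial. We call $\cG$ a \emph{Casimir} if $\{\cG,\ell\}\approx0$ for all $\ell$, and \emph{trivial} if it is a current plus a Casimir.

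\subsection{Field-dependent charges and their classification}\label{sec:main}

The answer involves three finite-dimensional spaces attached to $\g$:
\begin{itemize}
\item the centroid $\cC$, which is a commutative algebra;
\item the space $\cI$ of equivariant maps $h:\g\to\g^*$, that is, of invariant bilinear forms;
\item the space $Z^1(\g,\g^*)$ of cocycles $\vartheta:\g\to\g^*$, defined by $\vartheta[X,Y]=X\cdot\vartheta Y-Y\cdot\vartheta X$. Its quotient by the coboundaries $X\mapsto X\cdot u$ is $H^1(\g,\g^*)$.
\end{itemize}
We write $\vartheta_\pm=(\vartheta\pm\vartheta^T)/2$ and use square brackets for cohomology classes. Note that $K\vartheta$ is a derivation of $\g$, and that $H^1(\g,\g)$ is the space of derivations modulo inner ones.

Let $\xi$ be a vector field on $S$, $s$ a traceless endomorphism of $T^*S$, and $\vartheta:S\to Z^1(\g,\g^*)$ a smooth function. For $c\in\cC$ and $h\in\cI$ we define the vector, tensor and scalar charges
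\begin{equation}\label{DQE}
\D(\xi\otimes c)=\oint_S\la c\,\xi\ip\A,\B\ra,\quad
\Q(s\otimes h)=\frac12\oint_S\la\A\wedge hs\A\ra,\quad
\E(\vartheta)=\frac12\oint_S\la\A\wedge\vartheta\A\ra .
\end{equation}
In bases $c_i$ of $\cC$ and $h_j$ of $\cI$, their general combination is
\begin{equation}\label{standard}
\sum_i\D(\xi_i\otimes c_i)+\sum_j\Q(s_j\otimes h_j)+\E(\vartheta).
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $\g$ be perfect and centreless, and let $K$ be symmetric and equivariant.}
\begin{itemize}\itshape
\item[1)] The charges \eqref{standard} are admissible. Such a charge is trivial if and only if all $\xi_i$ and $s_j$ vanish and $[\vartheta]$ is a constant with $\vartheta_+=0$ and $[K\vartheta]=0$.
\item[2)] Every admissible functional which depends only on the fields in a disc of $S$ is of the form \eqref{standard} plus a trivial one.
\item[3)] If $K$ is invertible, every admissible functional is on-shell equal to \eqref{standard} plus a current.
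\item[4)] For any $K$, the admissible functionals modulo \eqref{standard} and the trivial ones form a space of dimension at most $b_1(S)\dim H^1(\g,\g^*)+\dim H^1(\g,\g)+\dim\cI$.
\end{itemize}

Admissibility is shown in appendix \ref{app:brackets} and the rest in appendix \ref{app:proof}. Both hypotheses on $\g$ are necessary. If either fails, there are admissible charges in a disc with arbitrarily many derivatives (appendix \ref{app:sharp}).

By a partition of unity, part 2 applies to any family of admissible local charges which depends linearly on an unconstrained smearing parameter. Hence, up to Casimirs, \emph{there are no such generators of cubic or higher order}. Part 1 shows that the number of independent diffeomorphism-like charges is $\dim\cC$, which is the algebraic criterion asked for in \cite{GGGT}.

The action on the currents is
\begin{subequations}\label{action}
\begin{align}
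\{\D(\xi\otimes c),\J(\alpha)\}&=-\J(c\cL_\xi\alpha),&
\{\D(\xi\otimes c),\T(\phi)\}&\approx-\T(c^T\cL_\xi\phi),\label{actD}\\
\{\Q(s\otimes h),\J(\alpha)\}&=-\T(hs\,\de\alpha),&
\{\Q(s\otimes h),\T(\phi)\}&=-\T(hKs\phi),\label{actQ}\\
\{\E(\vartheta),\J(\alpha)\}&\approx\T(\de\vartheta\,\alpha+\vartheta_+\de\alpha)-\J(K\vartheta\alpha),&
\{\E(\vartheta),\T(\phi)\}&=-\T(\vartheta_-K\phi).\label{actE}
\end{align}
\end{subequations}
The vector and tensor charges form the algebra
\begin{subequations}\label{DQalgebra}
\begin{align}
\{\D(\xi\otimes c),\D(\zeta\otimes c')\}&\approx-\D([\xi,\zeta]\otimes cc'),\\
\{\D(\xi\otimes c),\Q(s\otimes h)\}&\approx-\Q(\cL_\xi s\otimes hc),\\
\{\Q(s\otimes h),\Q(s'\otimes h')\}&=-\Q([s,s']\otimes hKh').
\end{align}
\end{subequations}
The scalar charges close with them as well. For constant cocycles $\vartheta,\vartheta'$ and functions $f,f'$,
\begin{subequations}\label{Ealgebra}
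\begin{align}
\{\D(\xi\otimes c),\E(f\vartheta)\}&\approx-\E\big(\xi(f)\,c^T\vartheta\big)-\D(f\xi\otimes K\vartheta_c)+\Q(s_{f,\xi}\otimes\vartheta_c),\label{DE}\\
\{\Q(s\otimes h),\E(f\vartheta)\}&=-\Q\big(fs\otimes(hK\vartheta-\vartheta Kh)\big),\label{QE}\\
\{\E(f\vartheta),\E(f'\vartheta')\}&=-\E\big(ff'(\vartheta K\vartheta'-\vartheta'K\vartheta)\big),\label{EE}
\end{align}
\end{subequations}
where $\vartheta_c=c^T\vartheta-\vartheta c\in\cI$ and $s_{f,\xi}\,a=(\xi\ip a)\de f-\frac12\xi(f)a$.

If $\g$ is semisimple then $H^1(\g,\g^*)=0$. If moreover $K$ is invertible, $h\mapsto Kh$ identifies $\cI$ with $\cC$. The on-shell algebra of \emph{all} admissible functionals is then
\begin{equation}\label{full}
\Big(\big(\mathrm{diff}(S)\ltimes\mathfrak{sl}(T^*S)\big)\otimes\cC\Big)\ltimes\widehat\g .
\end{equation}
Here $\widehat\g$ is the current algebra \eqref{currentalgebra}, and $\mathfrak{sl}(T^*S)$ is the algebra of the fields $s$, which has one copy of $\mathfrak{sl}(2,\R)$ at each point.

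\subsection{Examples and the simplicity constraint}\label{sec:examples}

The charges \eqref{standard} depend non-trivially on $2\dim\cC+3\dim\cI+\dim H^1(\g,\g^*)$ free functions. Appendix \ref{app:examples} gives the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$&$\cC$&$\dim\cI$&$\dim H^1(\g,\g^*)$&free functions\\\hline
$\mathfrak{su}(2)$&$\R$&1&0&5\\
$\so(4)$, $\so(2,2)$&$\R\oplus\R$&2&0&10\\
$\so(3,1)$&$\mathbb C$&2&0&10\\
$\mathfrak{iso}(3)$, $\mathfrak{iso}(2,1)$&$\R[t]/(t^2)$&2&1&11\\
$\mathfrak{su}(2)^{\oplus3}$&$\R^{\oplus3}$&3&0&15\\
$\mathfrak{su}(2)\otimes\R[t]/(t^N)$&$\R[t]/(t^N)$&$N$&$N-1$&$6N-1$\\\hline
\end{tabular}
\end{center}
The second to fourth rows cover the 8-parameter family of \cite{GGGT}. The two solutions found there reflect $\dim\cC=2$ and account for 4 of the 10 or 11 functions.

Now let $\g$ be $\so(4)$, $\so(3,1)$ or $\so(2,2)$, with any $K$. The component of the Pleba\'nski constraints which involves only the pull-back of $\B$ to $S$ is
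\begin{equation}\label{simplicity}
\mathcal S=\epsilon_{IJKL}\B^{IJ}_{12}\B^{KL}_{12}=0 .
\end{equation}
Say that $\cG$ \emph{preserves simplicity} if $\delta_\cG\mathcal S=0$ on all on-shell configurations with $\mathcal S\equiv0$. We prove in appendix \ref{app:examples} that \emph{a combination of currents and charges \eqref{standard} preserves simplicity if and only if it is on-shell equal to $\D(\xi\otimes1)+\J(\alpha)+\mathrm{const}$}. The surviving algebra is
\begin{equation}
\mathrm{diff}(S)\ltimes C^\infty(S,\g),
\end{equation}
which is the algebra of diffeomorphism and Lorentz charges of tetrad gravity \cite{FGP,DK}. This is a statement about the BF corner phase space, and does not use the dynamics of the Pleba\'nski theory.

\section{Perspectives}

We have determined the composite charges which act linearly on the currents of the theories \eqref{Lagrangian}. The dual diffeomorphisms come from the centroid of the gauge algebra. They are accompanied by tensor and scalar charges, with which they form the algebra \eqref{DQalgebra}--\eqref{Ealgebra}.

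Two classical questions remain. For degenerate $K$ we have bounded the number of additional global charges, but have not decided which of them exist. Also, the theorem does not exclude $w$-algebras whose generators have non-linear brackets with the currents. It shows that any local higher-order extension must be of that kind.

At the quantum level, the modules constructed in \cite{CCFL} for the non-abelian theory on the torus descend only trivially once the corner constraint is imposed. Since \eqref{full} acts on the currents by derivations, it would be interesting to use covariance under it as a guide in the search for other modules.

\appendix

\section{Derivation of the brackets}\label{app:brackets}

\subsection{Algebraic identities}

An element of $\g$ annihilates $\g\cdot\g^*$ exactly when it is central, so $\g\cdot\g^*=\g^*$. Since $\g$ is perfect, $X\cdot u=0$ for all $X$ implies $u=0$.

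For $c,c'\in\cC$ we have $cc'[X,Y]=[cX,c'Y]=c'c[X,Y]$, so $\cC$ is commutative. Transposing the definition of $\cC$ gives $(cX)\cdot u=c^T(X\cdot u)=X\cdot c^Tu$. Therefore $cK(X\cdot u)=[cX,Ku]=Kc^T(X\cdot u)$, and
\begin{equation}
cK=Kc^T .
\end{equation}
For $h\in\cI$, the form $h(X,Y)=\la X,hY\ra$ obeys
\begin{equation}
h([X,Y],W)=h(X,[Y,W])=h([W,X],Y)=h(W,[X,Y]),
\end{equation}
so it is symmetric. The maps $hc$ and $hKh'$ are equivariant, hence also symmetric, and $Kh\in\cC$.

Pairing the cocycle condition with $Y$ gives $\la Y,\vartheta_+[X,Y]\ra=0$, and polarizing in $Y$ shows that $\vartheta_+\in\cI$. Coboundaries have $\vartheta_+=0$. Since $c^T\vartheta$ is again a cocycle, we obtain
\begin{equation}\label{ctheta}
\vartheta_c=2(c^T\vartheta)_+-2c^T\vartheta_+\in\cI,\qquad c^T\vartheta_-=(c^T\vartheta)_-+\tfrac12\vartheta_c .
\end{equation}

\subsection{Action on the currents}

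Since $\delta\A\wedge\B=0$ on $S$, the charge $\D(\xi\otimes c)$ has parameters $\alpha=c\,\xi\ip\A$ and $\phi=c^T\xi\ip\B$. Using $\cL_\xi\A=\de_\A(\xi\ip\A)+\xi\ip\F$ and $\xi\ip(\A\wedge\B)=0$, it generates
\begin{equation}
\delta\A=c\big(\cL_\xi\A-\xi\ip(\F-K\B)\big)\approx c\cL_\xi\A,\qquad\delta\B=c^T\cL_\xi\B .
\end{equation}
By \eqref{traceless}, $\Q(s\otimes h)$ has $\alpha=0$ and $\phi=hs\A$. As $[\A\wedge s\A]=0$, it generates
\begin{equation}
\delta\A=Khs\A,\qquad\delta\B=h\,\de(s\A).
\end{equation}
The charge $\E(\vartheta)$ has $\alpha=0$ and $\phi=\vartheta_-\A$. With wedge products understood, the cocycle condition gives $\A\cdot\vartheta\A=\frac12\vartheta[\A\wedge\A]$, and equivariance gives $\A\cdot\vartheta_+\A=\vartheta_+[\A\wedge\A]$. Hence $\A\cdot\vartheta_-\A=-\frac12\vartheta^T[\A\wedge\A]\approx\vartheta^T(\de\A-K\B)$, and
\begin{equation}
\delta\A=K\vartheta_-\A,\qquad\delta\B\approx\de\vartheta_-\wedge\A+\vartheta_+\de\A-\vartheta^TK\B .
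\end{equation}
Inserting these three transformations in \eqref{currents} and integrating by parts gives \eqref{action}. This proves admissibility.

\subsection{Brackets of quadratic charges}

The first two lines of \eqref{DQalgebra} follow by acting with $(c\cL_\xi\A,c^T\cL_\xi\B)$ and integrating $\cL_\xi$ by parts. For the third,
\begin{equation}
\oint_S\la Khs\A\wedge h's'\A\ra=-\oint_S\la\A\wedge hKh'\,ss'\A\ra .
\end{equation}
Here $ss'=\frac12[s,s']+\frac12\mathrm{tr}(ss')$, and the trace term drops out because $hKh'$ is symmetric.

The left-hand side of \eqref{DE} is on-shell $\oint_Sf\la\cL_\xi\A\wedge c^T\vartheta_-\A\ra$. We split it with \eqref{ctheta}. The antisymmetric part gives $-\E(\xi(f)c^T\vartheta)$. For the symmetric part, Cartan's formula gives
\begin{equation}
\frac12\oint_Sf\la\cL_\xi\A\wedge\vartheta_c\A\ra=-\oint_Sf\la\xi\ip\A,\vartheta_c\de\A\ra-\frac12\oint_S\la\xi\ip\A,\vartheta_c\,\de f\wedge\A\ra .
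\end{equation}
The last term is $\Q(s_{f,\xi}\otimes\vartheta_c)$. Contracting the vanishing 3-form $\la\A\wedge\vartheta_c[\A\wedge\A]\ra$ with $\xi$ shows that $\la\xi\ip\A,\vartheta_c[\A\wedge\A]\ra=0$. We may therefore replace $\de\A$ by $\F\approx K\B$ in the first term, which becomes $-\D(f\xi\otimes K\vartheta_c)$.

The left-hand side of \eqref{QE} is $-\oint_Sf\la\A\wedge hK\vartheta_-s\A\ra$. Only the symmetric part of $hK\vartheta_-$ contributes, and it is given by \eqref{ctheta} with $c=Kh$.

The left-hand side of \eqref{EE} is $-\oint_Sff'\la\A\wedge\vartheta_-K\vartheta'_-\A\ra$. This agrees with the right-hand side, because the antisymmetric part of $\vartheta K\vartheta'-\vartheta'K\vartheta$ is $\vartheta_-K\vartheta'_--\vartheta'_-K\vartheta_-$. Finally,
\begin{equation}
\vartheta K\vartheta'-\vartheta'K\vartheta=2(K\vartheta_+)^T\vartheta'-\big((K\vartheta)^T\vartheta'+\vartheta'K\vartheta\big)
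\end{equation}
is a cocycle, since both the centroid and the derivations of $\g$ act on cocycles.

\section{Proof of the classification}\label{app:proof}

We attach a derivation of the current algebra to each admissible functional, and then solve the Leibniz rule for this derivation.

\subsection{Two lemmas}\label{app:lemmas}

\textbf{Lemma 1.} \emph{If a current vanishes on-shell, then its parameters $\alpha,\phi$ and its constant term vanish.}

\smallskip\noindent\emph{Proof.} The currents which vanish on-shell form an ideal, because \eqref{gauge} preserves the solutions. Let $\ell$ be in this ideal. Evaluating $\ell$, $\{\J(\beta),\ell\}$ and $\{\ell,\T(\chi)\}$ at the solution $\A=\B=0$ shows that its constant term vanishes and that
\begin{equation}\label{ideal}
\de\phi=0,\qquad\de\alpha+K\phi=0 .
\end{equation}
These conditions also hold for $\{\J(fX),\ell\}$, whose parameters are $(f[X,\alpha],fX\cdot\phi)$, for all functions $f$ and all $X\in\g$. The first one then gives $X\cdot\phi=0$, so $\phi=0$. The second gives $[X,\alpha]=0$, so $\alpha=0$. \hfill$\square$

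\medskip\noindent\textbf{Lemma 2.} \emph{Let $V$ be a finite-dimensional $\g$-module and $e_i$ a basis of the equivariant maps $\g\to V$. Let $r:C^\infty(S,\g)\to\Omega^q(S,V)$ be linear with $r[\alpha,\beta]=\alpha\cdot r\beta-\beta\cdot r\alpha$. Then}
\begin{equation}
r(fX)=f\,\gamma X+\sum_i(\partial_if)\,e_iX,
\end{equation}
\emph{where $\gamma$ is a $q$-form valued in $Z^1(\g,V)$ and each $\partial_i:C^\infty(S)\to\Omega^q(S)$ obeys the Leibniz rule.}

\smallskip\noindent\emph{Proof.} Let $\gamma$ be the restriction of $r$ to constants, and set $r_fX=r(fX)-f\gamma X$. Then $r_1=0$ and
\begin{equation}
r_{fg}[X,Y]=fX\cdot r_gY-gY\cdot r_fX .
\end{equation}
Taking $f=1$ shows that $r_g$ is equivariant. The equation then reads $r_{fg}=fr_g+gr_f$ on $[\g,\g]=\g$. \hfill$\square$

\medskip
For $q=0$ each $\partial_i$ is a vector field. For $q=1$ it is $\de$ followed by an endomorphism of $T^*S$. No continuity assumption is needed for this.

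\subsection{Solving the Leibniz rule}

Let $\cG$ be admissible. By Lemma 1 there is a unique current $\Theta\ell\approx\{\cG,\ell\}$, and it is linear in $\ell$. The Jacobi identity for \eqref{currentalgebra} gives $[\delta_\ell,\delta_{\ell'}]=\delta_{\{\ell,\ell'\}}$. Applying this to $\cG$, and using that $\delta_\ell$ preserves on-shell equalities, we find
\begin{equation}\label{Leibniz}
\Theta\{\ell,\ell'\}=\{\Theta\ell,\ell'\}+\{\ell,\Theta\ell'\},\qquad\Theta1=0 .
\end{equation}
The functional $\cG$ is a Casimir exactly when $\Theta=0$. We write
\begin{equation}
\Theta\J(\alpha)=\J(j\alpha)+\T(k\alpha)+\nu(\alpha),\qquad\Theta\T(\phi)=\J(n\phi)+\T(p\phi)+\mu(\phi),
\end{equation}
where $j,k,n,p$ are linear maps and $\nu,\mu$ are linear forms.

\paragraph{Step 1: the map $n$ vanishes.}
The $\J$-component of \eqref{Leibniz} applied to \eqref{JT} is $n(\alpha\cdot\phi)=[\alpha,n\phi]$. Thus $n(fX\cdot\phi)=f\,n(X\cdot\phi)$. As $\g\cdot\g^*=\g^*$, the map $n$ is $C^\infty(S)$-linear and acts pointwise. The $\T$-component of \eqref{Leibniz} applied to \eqref{TT} is $(n\phi)\cdot\chi=(n\chi)\cdot\phi$. At a point, take $\phi=u\,a$ and $\chi=v\,b$ with independent covectors $a,b$. Both sides must then vanish. So $n(ua)$ acts trivially on $\g^*$, is central, and is zero.

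\paragraph{Step 2: removing the vector and tensor charges.}
The two non-constant components of \eqref{Leibniz} applied to \eqref{JJ} say that $j$ and $k$ satisfy the hypothesis of Lemma 2. Hence
\begin{equation}\label{jk}
j\alpha=\Delta\alpha-\sum_ic_i\cL_{\xi_i}\alpha,\qquad k\alpha=\gamma\alpha+\eta\,\de\alpha-\sum_lh_ls_l\,\de\alpha .
\end{equation}
Here $\Delta$ is a function valued in the derivations of $\g$, and $\gamma$ is a 1-form valued in $Z^1(\g,\g^*)$. We have split the endomorphisms of $T^*S$ into traceless parts $s_l$ and trace parts, the latter forming a function $\eta:S\to\cI$.

By \eqref{actD} and \eqref{actQ}, subtracting $\sum\D(\xi_i\otimes c_i)+\sum\Q(s_l\otimes h_l)$ from $\cG$ removes both sums in \eqref{jk} and leaves $(\Delta,\gamma,\eta)$ unchanged. We assume that this has been done. The $\T$-component of \eqref{Leibniz} applied to \eqref{JT} is now $p(\alpha\cdot\phi)=(\Delta\alpha)\cdot\phi+\alpha\cdot p\phi$. As in step 1, it follows that $p$ acts pointwise.

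\paragraph{Step 3: the central terms.}
The constant components of \eqref{Leibniz} are
\begin{subequations}
\begin{align}
\nu([\alpha,\beta])&=\oint_S\la\de\alpha\wedge k\beta\ra-\la\de\beta\wedge k\alpha\ra,\label{cJJ}\\
\mu(\alpha\cdot\phi)&=\oint_S\la\de(\Delta\alpha)\wedge\phi\ra+\la Kk\alpha\wedge\phi\ra+\la\de\alpha\wedge p\phi\ra,\label{cJT}\\
0&=\oint_S\la Kp\phi\wedge\chi\ra+\la K\phi\wedge p\chi\ra.\label{cTT}
\end{align}
\end{subequations}
The left-hand side of \eqref{cJT} takes the same value on $(f\alpha,\phi)$ and on $(\alpha,f\phi)$. So $\oint_S\de f\wedge\la\alpha,(\Delta^T+\eta K+p)\phi\ra=0$ for all $f,\alpha,\phi$. Together with \eqref{cTT}, this gives
\begin{equation}\label{p}
p=-\Delta^T-\eta K,\qquad\Delta K+K\Delta^T+2K\eta K=0 .
\end{equation}
Equation \eqref{cJT} reduces to $\mu(\alpha\cdot\phi)=\oint_S\la(\de\Delta+K\gamma)\alpha\wedge\phi\ra$. Since $\g\cdot\g^*=\g^*$, there are fixed $X_i\in\g$ and $M_i\in\mathrm{End}(\g^*)$ such that $\phi=\sum X_i\cdot M_i\phi$ for all $\phi$. Hence $\mu(\phi)=\oint_S\la v\wedge\phi\ra$ for a smooth $\g$-valued 1-form $v$. Substituting back gives $\de\Delta+K\gamma=\mathrm{ad}_v$.

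For $\alpha=fX$ and $\beta=gY$, equation \eqref{cJJ} reads
\begin{equation}
\nu(fg[X,Y])=\oint_Sg\,\de f\wedge\la X,\gamma Y\ra-f\,\de g\wedge\la Y,\gamma X\ra+2\la X,\eta Y\ra\,\de f\wedge\de g .
\end{equation}
Subtracting the same equation for the pair $(fg,1)$ leaves $\oint_Sf\,\de g\wedge\la X,(\de\eta-\gamma_+)Y\ra=0$, so $\gamma_+=\de\eta$. For $g=1$ we have $\nu(f[X,Y])=-\oint_Sf\la X,\de\gamma\,Y\ra$. As $\g$ is perfect, this shows that $\nu(\alpha)=\oint_S\la\alpha,w\ra$ for a smooth $\g^*$-valued 2-form $w$. Substituting back gives $\de\gamma\,Y=-Y\cdot w$, which is a coboundary.

In terms of the pointwise classes $[\gamma]$ in $H^1(\g,\g^*)$ and $[\Delta]$ in $H^1(\g,\g)$, we have found
\begin{equation}\label{descent}
\de[\gamma]=0,\qquad\de[\Delta]=-[K\gamma],\qquad\de\eta=\gamma_+ .
\end{equation}
In particular, \emph{if $[\gamma]=0$ then $[\Delta]$ and $\eta$ are constant}. Also, the triple $(\Delta,\gamma,\eta)$ determines $p$, $\mu$ and $\nu$, and therefore all of $\Theta$.

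\paragraph{Step 4: removing the currents and the scalar charges.}
By \eqref{currentalgebra} and \eqref{actE}, the remaining charges have the triples
\begin{equation}\label{triples}
\J(\beta):\ (\mathrm{ad}_\beta,0,0),\qquad\T(\chi):\ (0,\,X\mapsto-X\cdot\chi,\,0),\qquad\E(\vartheta):\ (-K\vartheta,\de\vartheta,\vartheta_+).
\end{equation}
The currents produce exactly the triples with $\Delta$ inner, $\gamma$ a coboundary and $\eta=0$. Consequently, an admissible functional is trivial if and only if
\begin{equation}\label{criterion}
\xi_i=0,\qquad s_l=0,\qquad[\gamma]=0,\qquad[\Delta]=0,\qquad\eta=0 .
\end{equation}
Applied to \eqref{standard}, this proves part 1.

Suppose that $\cG$ depends only on the fields in a closed disc $U$. Then $\Theta$ annihilates the currents supported outside $U$, so all coefficients in \eqref{jk} vanish there. Let $U'$ be a slightly larger open disc. The closed 1-form $[\gamma]$ has compact support in $U'$, and $H^1_c(U')=0$. Hence $[\gamma]=\de[\vartheta]$ for some $\vartheta$ compactly supported in $U'$. After subtracting $\E(\vartheta)$ we have $[\gamma]=0$, so $[\Delta]$ and $\eta$ are constant. They vanish outside $U'$, and so everywhere. This proves part 2.

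Suppose that $K$ is invertible. Then $K^{-1}\Delta$ is valued in cocycles, and adding $\E(K^{-1}\Delta)$ sets $\Delta=0$. Now \eqref{descent} gives $[\gamma]=0$ and \eqref{p} gives $\eta=0$, so the remainder is trivial. The translations act transitively on the solutions $\B=K^{-1}\F$, so every Casimir is constant on-shell. This proves part 3.

For general $K$, the de Rham class of $[\gamma]$ lies in $H^1(S)\otimes H^1(\g,\g^*)$ and is linear in $\cG$. When it vanishes, subtracting a scalar charge achieves $[\gamma]=0$. The only remaining obstruction to \eqref{criterion} is then the constant $([\Delta],\eta)\in H^1(\g,\g)\oplus\cI$. This proves part 4. \hfill$\square$

\subsection{Necessity of the hypotheses}\label{app:sharp}

Let $\rho$ be a bump function in a coordinate disc and let $N\geq1$.

If $\g$ is not perfect, choose $u\neq0$ annihilating $[\g,\g]$. The gauge variations of $\la\A,u\ra$ are field-independent, so $\int\rho\,(\partial_1^N\la\A_1,u\ra)^2\,\de^2x$ is admissible. Evaluate it on $(\A,\B)=(X\de f,0)$ with $\la X,u\ra=1$.

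If $Y\neq0$ is central, the gauge variations of $\la Y,\B\ra$ are field-independent, so $\int\rho\,(\partial_1^N\la Y,\B_{12}\ra)^2\,\de^2x$ is admissible. Evaluate it on
\begin{equation}\label{test}
\A=a\,Ku,\qquad\B=u\,\de a,\qquad a\in\Omega^1(S),
\end{equation}
with $\la Y,u\ra=1$.

Both sets of configurations are gauge transforms of zero, with parameters $\alpha=fX$ and $\phi=ua$ respectively. Casimirs are therefore constant on them. In each case we obtain a quadratic form, in $f$ or in $a$, of differential order $2N+2$. Functionals of the type \eqref{DQE} give order at most two, so they cannot reproduce it.

\section{Examples and reduction by simplicity}\label{app:examples}

\subsection{The algebras $\mathfrak s\otimes R$}

Let $\mathfrak s$ be $\so(3)$ or $\so(2,1)$, and let $R$ be a finite-dimensional commutative unital algebra. Then $\g=\mathfrak s\otimes R$ is perfect and centreless, and $\g^*\simeq\mathfrak s\otimes R^*$. By Schur's lemma, an equivariant map from $\g$ to $\g$ or $\g^*$ acts on the second factor only, where it must be $R$-linear. Thus $\cC=R$ and $\cI=R^*$.

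The proof of Lemma 2 applies with $R$ in place of $C^\infty(S)$. Together with Whitehead's lemma $H^1(\mathfrak s,\mathfrak s)=0$, it gives $H^1(\g,\g^*)\simeq\mathrm{Der}(R,R^*)$. For $R=\R[t]/(P)$ we have $R^*\simeq R$ as a module, and a derivation $\partial$ is fixed by $\partial t$ subject to $P'(t)\,\partial t=0$. The solution space is zero if $P$ has simple roots, and has dimension $N-1$ if $P=t^N$. This gives the table of section \ref{sec:examples}. For $P=t^2$, the derivation $t\partial_t$ and the pairing $\la J_i,P_j\ra=\eta_{ij}$ give \eqref{Eflat}.

\subsection{Charges preserving simplicity}

Write $\mathcal S=m(\B_{12},\B_{12})$, where $m$ is an invariant form of signature $(3,3)$ on $\g^*$. Its null vectors span $\g^*$. For null $u$, the configurations \eqref{test} are on-shell and have $\mathcal S\equiv0$.

Since $\delta_\cG\ell=-\delta_\ell\cG$, the transformation $\delta_\cG$ on solutions depends only on the on-shell value of $\cG$. Here $\g$ is semisimple, so every cocycle is a coboundary $\vartheta X=X\cdot u$, and $\E(f\vartheta)\approx\J(fKu)-\T(u\,\de f)$. We can therefore omit the scalar charges.

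We have $\delta_\alpha\mathcal S=0$ identically, and $\D(\xi\otimes1)$ acts on $\mathcal S$ by the Lie derivative. So $\J(\alpha)$ and $\D(\xi\otimes1)$ preserve simplicity. If $\cG$ preserves simplicity then so does $\{\cG,\J(\alpha)\}$. Indeed, it generates $[\delta_\cG,\delta_\alpha]$, and the set of solutions with $\mathcal S\equiv0$ is invariant under $\delta_\alpha$.

Suppose first that $\T(\chi)$ preserves simplicity. Then so does $\T(fX\cdot\chi)$. Evaluate its action on \eqref{test} at a point where $f=0$ and $\de a\neq0$. This gives $m(u,\de f\wedge X\cdot\chi)=0$ for all null $u$ and all values of $\de f$. Hence $X\cdot\chi=0$ for all $X$, and $\chi=0$.

Now suppose that
\begin{equation}
\cG=\D(\xi\otimes1)+\D(\xi'\otimes t)+\sum_l\Q(s_l\otimes h_l)+\J(\beta)+\T(\chi)
\end{equation}
preserves simplicity. The $\T$-component of $\{\cG,\J(\alpha)\}$ has parameter $-\sum h_ls_l\,\de\alpha-\alpha\cdot\chi$, which must vanish by the previous paragraph. Constant $\alpha$ gives $\chi=0$, and general $\alpha$ then gives $s_l=0$.

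It follows that $\D(\xi'\otimes t)$ preserves simplicity on its own. On \eqref{test} this means
\begin{equation}
m(u,t^Tu)\,(\de a)_{12}\,(\cL_{\xi'}\de a)_{12}=0 .
\end{equation}
A quadratic form which vanishes on the null cone of a non-degenerate indefinite form is a multiple of that form. The form $m(\cdot,t^T\cdot)$ is invariant, hence symmetric, and $t$ is not a multiple of the identity. So $m(u,t^Tu)\neq0$ for some null $u$. As $a$ is arbitrary, $\xi'=0$. \hfill$\square$

\end{document}
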